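\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Persistence of blow-up in the fully parabolic Keller-Segel model.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Keller-Segel model of chemotaxis in $\R^N$, $N\ge3$, when the ratio $\tau$ of the diffusivity of the cells to that of the chemical is small. At $\tau=0$ the model reduces to a scalar equation whose solutions can blow up in finite time. This equation is known to approximate the full system as long as its solution stays regular. We ask whether the blow-up itself survives for $\tau>0$. For radial data we prove that it does. Along every ray of initial densities, and for any initial distribution of the chemical, the threshold between global existence and finite-time blow-up converges to that of the scalar equation, and the blow-up time converges at all but countably many points of the ray. Without symmetry, in dimension three, we prove that the stable self-similar solution of the scalar equation continues to a self-similar solution of the full system which is spectrally and nonlinearly stable, uniformly in $\tau$. Every blow-up with this profile therefore persists under small changes of $\tau$ and of the data, and its time and place vary continuously. The proofs use an elimination of the fast variable with bounds uniform in $\tau$, the persistence of an exponential dichotomy, and energy estimates.
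\end{abstract}
\maketitle

\section{Keller-Segel model}\label{s:intro}

In 1970 Keller and Segel \cite{KS} explained the aggregation of slime mold amoebae by their motion towards a chemical that they secrete. If the degradation of the chemical is neglected, their model reads
\begin{equation*}
\mathcal U_t=D_1\Delta \mathcal U-\chi\nabla\cdot(\mathcal U\nabla \mathcal V),\qquad
\mathcal V_t=D_2\Delta \mathcal V+\alpha\, \mathcal U .
\end{equation*}
Here $\mathcal U$ is the density of the cells and $\mathcal V$ is the concentration of the chemical. The positive constants $D_1$ and $D_2$ are their diffusivities, $\chi$ is the sensitivity of the cells, and $\alpha$ is the rate of secretion. After rescaling, only the parameter $\tau=D_1/D_2$ is left:
\begin{equation}\label{PP}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad \tau v_t=\Delta v+u,\qquad x\in\R^N.
\end{equation}
Molecules diffuse faster than cells, so it is customary, following \cite{JL}, to set $\tau=0$. The fully parabolic system \eqref{PP} then becomes the scalar, or parabolic-elliptic, equation
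\begin{equation}\label{PE}
u_t=\Delta u-\nabla\cdot(u\,Ku),\qquad K=\nabla(-\Delta)^{-1}.
\end{equation}
We assume throughout that $N\ge3$.

Aggregation appears in these equations as blow-up in finite time. For \eqref{PE} there are many blow-up criteria, see for instance \cite{Na,BZ}. An explicit self-similar solution was found in \cite{BCKSV}. For $N=3$ it was shown to be stable under radial perturbations by Glogi\'c and Sch\"orkhuber \cite{GS}, and under general perturbations by Li and Zhou \cite{LZ}. Other self-similar solutions are studied in \cite{CZ,LSZ}.

Much less is known about \eqref{PP}, see the discussion in \cite{BBB}. In two dimensions, radial blow-up solutions were constructed in \cite{HV,Sch}. For $N\ge3$, Winkler \cite{W13,W20} proved that radial data with very negative free energy lead to blow-up, and a recent radial criterion is given in \cite{LinZ}. These energy arguments do not identify the profile of the singularity. They also require the chemical to be concentrated from the start: when $v_0=0$ the free energy is $\int u_0\log u_0$, which grows as the cells concentrate.

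The limit $\tau\to0$ has been justified for small data in \cite{Ra,BB,LR}, and for large data, on time intervals where the solution stays regular, in \cite{KO,WWX}. In the plane it was used in \cite{CM,ACM} to prove the stability of spreading self-similar solutions. If a solution of \eqref{PE} blows up, such convergence results show that the solutions of \eqref{PP} with the same data become large as $\tau\to0$. They do not show that any one of them blows up. To our knowledge it has remained open whether the blow-up predicted by \eqref{PE} takes place in \eqref{PP}, and whether it does so at about the same time and in the same way.

In this paper we answer the first two questions for radial data, and all three questions for the stable self-similar blow-up in $\R^3$ without symmetry. Our starting point is an idea of Ghazaryan, Lafortune, Latushkin and Manukian \cite{GLLM}, who showed that fronts in a singularly perturbed predator-prey system inherit their stability from a scalar Fisher-KPP equation. The obstacle there is that the small parameter multiplies the spectral parameter, which may be large. It is removed in \cite[Section 7]{GLLM} by two devices. The fast equation is inverted by a convolution whose norm does not depend on either parameter, and an exponential dichotomy is carried over from a nonautonomous limiting problem. We use both devices, with the time variable in the role of the traveling wave coordinate.

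In Section \ref{s:exist} we eliminate the fast variable and solve the Cauchy problem uniformly in $\tau$. In Section \ref{s:lin} we linearize about self-similar solutions and obtain the dichotomy at $\tau=0$. The main results are stated in Section \ref{s:results}. The profiles for $\tau>0$ are constructed in Section \ref{s:profile}, and their linear and nonlinear stability is proved in Sections \ref{s:dich} and \ref{s:nonlin}. Sections \ref{s:energy} and \ref{s:radial} treat general radial data.

\section{The existence of solutions}\label{s:exist}

We write $\|\cdot\|_p$ for the norm in $L^p(\R^N)$, $C_0$ for the continuous functions that vanish at infinity, and $\jp{x}=(1+|x|^2)^{1/2}$. We always take $0\le\tau\le1$, and constants called $C$ or $c$ never depend on $\tau$. In terms of $w=\nabla v$, system \eqref{PP} is
\begin{equation}\label{uw}
u_t=\Delta u-\nabla\cdot(uw),\qquad \tau w_t=\Delta w+\nabla u .
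\end{equation}
It is invariant under translations and under the scaling $(u,w)\mapsto(\ell^2u,\ell w)(\ell^2t,\ell x)$. We consider it in the space
$$X=Y\times Z,\qquad Y=L^2\cap C_0,\qquad Z=(L^8\cap C_0)^N,$$
where an intersection carries the larger of the two norms.

Solving the second equation of \eqref{uw}, we get $w=h_\tau+\cK_\tau u$, where
\begin{equation}\label{elim}
h_\tau(t)=e^{t\Delta/\tau}w_0,\qquad (\cK_\tau u)(t)=\int_0^{t/\tau}\nabla e^{\sigma\Delta}u(t-\tau\sigma)\,d\sigma .
\end{equation}
For $\tau=0$ we set $h_0=0$ and $\cK_0u=Ku=\int_0^\infty\nabla e^{\sigma\Delta}u\,d\sigma$, so that $w_0$ plays no role. Both \eqref{uw} and \eqref{PE} then take the form
\begin{equation}\label{duh}
u(t)=e^{t\Delta}u_0-\int_0^t\nabla\cdot e^{(t-s)\Delta}F(s)\,ds
\end{equation}
with the flux $F=u\,(h_\tau+\cK_\tau u)$. The next lemma is our counterpart of the convolution estimate in \cite{GLLM}.

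\begin{Lemma}\label{L:elim}
For every $u\in C([0,t_1];Y)$ and $t\le t_1$,
\begin{equation}\label{Kbound}
\|\cK_\tau u(t)\|_Z\le C\sup_{s\le t}\|u(s)\|_Y,\qquad \|h_\tau(t)\|_Z\le\|w_0\|_Z .
\end{equation}
If $u$ is given by \eqref{duh} with any flux $F$, and $\|u_0\|_Y+\|w_0\|_Z+\sup_s\|F(s)\|_Y\le B$, then
\begin{equation}\label{Kconv}
\|\cK_\tau u(t)-Ku(t)\|_Z+\|h_\tau(t)\|_\infty\le C(t_1)\,B\,(\tau/t)^{1/16}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $N\ge3$, the $L^p$-$L^q$ estimates for the heat semigroup give
$$\|\nabla e^{\sigma\Delta}\|_{Y\to Z}\le C\min\{\sigma^{-1/2},\sigma^{-17/16}\}.$$
The right hand side is integrable on $(0,\infty)$, and \eqref{Kbound} follows.

On $Y$ we have $\|(e^{\delta\Delta}-1)\nabla^je^{s\Delta}\|\le C(\delta/s)^{1/4}s^{-j/2}$ for $j=0,1$. If we extend $u$ by zero to negative times, then \eqref{duh} gives $\|u(t)-u(t-\delta)\|_Y\le C(t_1)B\min\{1,(\delta/t)^{1/4}\}$. Therefore
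$$\|\cK_\tau u(t)-Ku(t)\|_Z\le C(t_1)B\int_0^\infty\sigma^{-17/16}\min\{1,(\tau\sigma/t)^{1/4}\}\,d\sigma\le C(t_1)B(\tau/t)^{1/16}.$$
Finally, $\|e^{\sigma\Delta}w_0\|_\infty\le C\min\{1,\sigma^{-N/16}\}\|w_0\|_Z$.
\end{proof}

By \eqref{Kbound} and the contraction principle, \eqref{duh} has a unique solution in $C([0,t_1];Y)$, where $t_1>0$ depends only on $\|(u_0,w_0)\|_X$. We denote the maximal existence time by $T_\tau(u_0,w_0)$, or by $T_0(u_0)$ when $\tau=0$. If it is finite, then $\|u(t)\|_Y$ is unbounded.

The following properties are standard. The solution is smooth for $t>0$. If $w_0=\nabla v_0$, then $w=\nabla v$ and $(u,v)$ solves \eqref{PP}. If $0\le u_0\in L^1$ and $u_0\not\equiv0$, then $u$ is positive, $u$ is continuous in $L^1$, and $\|u(t)\|_1$ is conserved. In that case $T_\tau<\infty$ means that $\|u(t)\|_\infty$ blows up.

\begin{Lemma}\label{L:cont}
Let $(\tau_n,u_{0,n},w_{0,n})\to(\tau,u_0,w_0)$ in $[0,1]\times X$, and let $0<t_1<T_\tau(u_0,w_0)$. Then for large $n$ the corresponding solutions exist on $[0,t_1]$. Moreover, $u_n\to u$ in $C([0,t_1];Y)$ and $w_n(t_1)\to w(t_1)$ in $Z$.
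\end{Lemma}

\begin{proof}
Write $w_n-w=\cK_{\tau_n}(u_n-u)+e_n$. The functions $\|e_n(t)\|_Z$ are uniformly bounded, and they tend to zero for each $t>0$. This follows from dominated convergence in \eqref{elim} and, if $\tau=0$, from the fact that $e^{\sigma\Delta}w_0\to0$ in $Z$ as $\sigma\to\infty$. Let $y_n(t)=\sup_{s\le t}\|u_n(s)-u(s)\|_Y$. As long as $y_n\le1$, equations \eqref{duh} and \eqref{Kbound} give
$$y_n(t)\le o(1)+C\int_0^t(t-s)^{-1/2}y_n(s)\,ds .$$
The singular Gronwall inequality completes the proof.
\end{proof}

\section{Linearization about a self-similar solution}\label{s:lin}

In this section $N=3$. By a \emph{profile} we mean a smooth radially symmetric pair $P=(U,W)$ such that
\begin{equation}\label{decay}
|\nabla^jU(y)|\le C_j\jp y^{-2-j},\qquad |\nabla^jW(y)|\le C_j\jp y^{-1-j},\qquad j\ge0,
\end{equation}
and such that
\begin{equation}\label{ss}
\bar u(t,x)=\frac1{-t}\,U\Big(\frac x{\sqrt{-t}}\Big),\qquad \bar w(t,x)=\frac1{\sqrt{-t}}\,W\Big(\frac x{\sqrt{-t}}\Big)
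\end{equation}
solves \eqref{uw} for $t<0$. A radial vector field is a gradient, so \eqref{ss} gives a solution of \eqref{PP}. For $\tau=0$ we have the profile of \cite{BCKSV},
$$P_0=(Q,KQ),\qquad Q(y)=\frac{4(6+|y|^2)}{(2+|y|^2)^2},\qquad KQ(y)=-\frac{4y}{2+|y|^2}.$$

The linearization of \eqref{uw} about \eqref{ss} is the nonautonomous system
\begin{equation}\label{lin}
\phi_t=\Delta\phi-\nabla\cdot(\phi\bar w+\bar u\psi),\qquad \tau\psi_t=\Delta\psi+\nabla\phi,\qquad -1<t<0 .
\end{equation}
We solve it as in Section \ref{s:exist}, with data $z=(\phi_0,\psi_0)$ at $t=-1$, and we define
\begin{equation}\label{Sdef}
S_\tau(s)z=(\ell^2\phi,\ell\psi)(-\ell^2,\ell\,\cdot),\qquad \ell=e^{-s/2}.
\end{equation}
By scale invariance, $S_\tau$ is a strongly continuous semigroup on $X$ when $\tau>0$. The eigenvalue problem for its generator is
\begin{equation}\label{ev}
\begin{split}
\lambda\Phi&=\Delta\Phi-\Phi-\tfrac12y\cdot\nabla\Phi-\nabla\cdot(\Phi W+U\Psi),\\
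\tau\lambda\Psi&=\Delta\Psi-\tfrac\tau2(\Psi+y\cdot\nabla\Psi)+\nabla\Phi .
\end{split}
\end{equation}
Differentiating \eqref{ss} in $t$ and in $x_j$ at $t=-1$, we obtain the eigenfunctions
\begin{equation}\label{modes}
\Xi^0=\big(U+\tfrac12y\cdot\nabla U,\ \tfrac12(W+y\cdot\nabla W)\big),\qquad \Xi^j=\partial_jP,\quad j=1,2,3,
\end{equation}
with the eigenvalues $1$ and $1/2$, respectively. They only reflect a change of the time and place of the blow-up. We denote their span by $\cE_\tau$.

For $\tau=0$ and $P=P_0$ we have $S_0(s)z=(S(s)\phi_0,KS(s)\phi_0)$, where $S$ is the semigroup generated by
$$\cL\Phi=\Delta\Phi-\Phi-\tfrac12y\cdot\nabla\Phi-\nabla\cdot(\Phi\,KQ+Q\,K\Phi).$$
The elements of $\cE_0$ also have the form $(\Phi,K\Phi)$. The following result is \cite[Theorem 1.2]{LZ}, where the operator is written with the opposite sign. Its radial part is due to \cite{GS}.

\begin{Theorem}\label{T:LZ}
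The discrete spectrum of $\cL$ on $L^2(\R^3)$ in the half-plane $\operatorname{Re}\lambda\ge0$ consists of $1$ and $1/2$. The corresponding generalized eigenspaces are spanned by $Q+\frac12y\cdot\nabla Q$ and by $\partial_1Q,\partial_2Q,\partial_3Q$, respectively.
\end{Theorem}

We need this information in the form of an exponential dichotomy on $Y$.

\begin{Lemma}\label{L:dich0}
There is $\eta_0>0$ such that $\dist_X(S_0(s)z,\cE_0)\le Ce^{-\eta_0s}\|z\|_X$ for all $s\ge0$. In particular, if $\Phi\in Y$ and $S(s)\Phi=\Phi$ for all $s$, then $\Phi=0$.
\end{Lemma}

\begin{proof}
Since $K$ maps $Y$ to $Z$ and $L^2$ to $L^6$, the semigroup $S$ is defined and strongly continuous both on $Y$ and on $L^2$. In both spaces, the first term of \eqref{duh} contributes to $S(1)$ an operator of norm at most $e^{-1/4}$.

The second term contributes a compact operator. Indeed, by the decay of $Q$ and $KQ$, the fluxes $\phi\bar w+\bar uK\phi$ produced by data in the unit ball are bounded and have uniformly small tails. Hence the part of the integral where $t-s\ge\delta$ ranges over a precompact set, while the remaining part has norm $O(\sqrt\delta)$.

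Thus $S$ is quasi-compact on both spaces. By \cite[Section V.3]{EN}, the spectrum of its generator in $\operatorname{Re}\lambda\ge0$ is finite and discrete, and $S$ decays exponentially on the complementary spectral subspace. A generalized eigenfunction in $Y$ is also one in $L^2$, so Theorem \ref{T:LZ} identifies the spectral subspace. This proves the estimate. It follows that a fixed vector $\Phi$ lies in this subspace, on which $S(1)$ has only the eigenvalues $e$ and $e^{1/2}$. Hence $\Phi=0$.
\end{proof}

\section{Formulation of the persistence results}\label{s:results}

Our first result concerns radial data of any size. We assume that $u_0$ and $v_0$ are radial and that
\begin{equation}\label{data}
0\le u_0\in C_0,\quad u_0\not\equiv0,\quad \jp xu_0\in L^1,\qquad v_0\in C_0,\quad w_0=\nabla v_0\in L^2\cap C_0 .
\end{equation}

\begin{Theorem}\label{T:rad}
Let $N\ge3$, and let the radial functions $u_0,v_0$ satisfy \eqref{data}. Then $T_0(\mu u_0)$ is a nonincreasing function of $\mu>0$, the threshold $\mu_*=\sup\{\mu:T_0(\mu u_0)=\infty\}$ of equation \eqref{PE} lies in $(0,\infty)$, and the following statements hold.
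\begin{itemize}
\item[(i)] If $\mu>\mu_*$, the solution of \eqref{PP} with data $(\mu u_0,v_0)$ blows up in finite time for all sufficiently small $\tau>0$. If $\mu<\mu_*$, it is global for all sufficiently small $\tau>0$.
\item[(ii)] With limits taken in $(0,\infty]$,
\begin{equation}\label{limits}
\liminf_{(\tau,\mu)\to(0^+,1)}T_\tau(\mu u_0,w_0)=T_0(u_0),\qquad
\limsup_{(\tau,\mu)\to(0^+,1)}T_\tau(\mu u_0,w_0)=\lim_{\mu\uparrow1}T_0(\mu u_0).
\end{equation}
\item[(iii)] We have $T_\tau(\mu u_0,w_0)\to T_0(\mu u_0)$ as $\tau\to0$ for all $\mu>0$ outside an at most countable set, which does not depend on $v_0$.
\end{itemize}
\end{Theorem}

Consequently, every radial blow-up criterion for \eqref{PE} that holds with some room in the amplitude is also a blow-up criterion for \eqref{PP} with small $\tau$. This is so even if no chemical is present initially.

The next two theorems require no symmetry of the perturbations.

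\begin{Theorem}\label{T:lin}
Let $N=3$. There exist $\tau_0>0$, $\eta\in(0,1/2)$, and profiles $P_\tau=(U_\tau,W_\tau)$, $0\le\tau\le\tau_0$, with $U_\tau>0$, which form a continuous curve in $X$ starting at $P_0=(Q,KQ)$, such that
\begin{equation}\label{dich}
\dist_X(S_\tau(s)z,\cE_\tau)\le Ce^{-\eta s}\|z\|_X,\qquad s\ge0,\quad z\in X .
\end{equation}
For $0<\tau\le\tau_0$, the spectrum of the generator of $S_\tau$ in $\operatorname{Re}\lambda>-\eta$ consists of the eigenvalues $1$ and $1/2$, of algebraic multiplicities $1$ and $3$.
\end{Theorem}

For a solution of \eqref{uw}, a point $a\in\R^3$, and times $t<T$, we measure the distance to the profile by
$$d(t;T,a)=\big\|(\ell^2u,\ell w)(t,a+\ell\,\cdot)-P_\tau\big\|_X,\qquad \ell=\sqrt{T-t}.$$
Let $\cS$ be the set of all $(\tau,u_0,w_0)\in[0,\tau_0]\times X$ such that $T=T_\tau(u_0,w_0)$ is finite and $d(t;T,a)\to0$ as $t\to T$ for some $a$. When $\tau=0$, this only means that $(T-t)u(t,a+\sqrt{T-t}\,\cdot)\to Q$ in $Y$.

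\begin{Theorem}\label{T:nonlin}
Let $N=3$.
\begin{itemize}
\item[(i)] There is $\eps_0>0$, independent of $\tau\in[0,\tau_0]$, such that $(\tau,u_0,w_0)\in\cS$ whenever $d(t_0;T,a)\le\eps_0$ for some $t_0$, $T$ and $a$.
\item[(ii)] For data in $\cS$, with blow-up time $T$ and center $a$, we have $d(t;T,a)=O((T-t)^\eta)$, and $u$ stays bounded outside every neighborhood of $a$.
\item[(iii)] The set $\cS$ is open in $[0,\tau_0]\times X$, and $T$ and $a$ are continuous on it.
\end{itemize}
In particular, suppose that the solution of \eqref{PE} with data $u_0$ blows up with the profile $Q$ in the above sense. Then for every $w_0\in Z$ and all small $\tau>0$, the solution of \eqref{uw} with data $(u_0,w_0)$ blows up with the profile $P_\tau$. The time and place of its blow-up converge to those for \eqref{PE} as $\tau\to0$.
\end{Theorem}

\begin{Remark}\rm
Truncating $Q$ at a large radius and rescaling, we see from (i) that the last statement applies to an open set of densities which contains nonnegative compactly supported functions of every positive mass. We do not estimate $\tau_0$, and we make no claim about nonradial blow-up with other profiles. At the exceptional values of $\mu$ in Theorem \ref{T:rad}, formula \eqref{limits} shows that the joint limit in $(\tau,\mu)$ does not exist.
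\end{Remark}

Let us explain the plan. Setting $\tau=0$ in \eqref{ev} gives the eigenvalue problem for $\cL$, but the neglected terms are not small when $|\lambda|\gtrsim1/\tau$ or $|y|^2\gtrsim1/\tau$. After the fast variable is eliminated, Lemma \ref{L:elim} controls these regions together with all others. System \eqref{lin} then becomes a perturbation of the limiting problem which is small in the operator norm, apart from one term that the rescaling \eqref{Sdef} contracts. For general radial data there is no profile to linearize about. There the elimination formula \eqref{elim} gives uniform bounds away from the origin, and we combine them with energy estimates to pass to the limit beyond the blow-up time.

\section{Self-similar profiles}\label{s:profile}

In Sections \ref{s:profile}--\ref{s:nonlin} we take $N=3$. Let $B_\beta$ be the space of continuous functions, or vector fields, with the finite norm $\sup\jp y^\beta|f(y)|$. Note that $B_{7/4}\subset Y$ and $B_{1/2}\subset Z$.

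\begin{Proposition}\label{P:profile}
For small $\tau\ge0$ there are profiles $P_\tau$, continuous in $X$ with respect to $\tau$, such that $P_0=(Q,KQ)$, $U_\tau>0$, and \eqref{decay} holds uniformly in $\tau$. The eigenfunctions \eqref{modes} of $P_\tau$ converge in $X$ to those of $P_0$ as $\tau\to0$.
\end{Proposition}

\begin{proof}
We write \eqref{elim} and \eqref{duh} for the functions \eqref{ss}, with the initial time $-\infty$ and the final time $-1$. This gives $W=K_\tau U$ and $U=-\cR(UW)$, where
\begin{align*}
K_\tau U&=\int_0^\infty\nabla e^{\sigma\Delta}\Big[\frac1{1+\tau\sigma}\,U\Big(\frac{\cdot}{\sqrt{1+\tau\sigma}}\Big)\Big]d\sigma,\\
\cR F&=\int_0^\infty\nabla\cdot e^{\sigma\Delta}\Big[\frac1{(1+\sigma)^{3/2}}\,F\Big(\frac{\cdot}{\sqrt{1+\sigma}}\Big)\Big]d\sigma .
\end{align*}
Conversely, by scaling, these two identities imply that \eqref{ss} solves \eqref{uw} for all $t<0$. Note that $K_0=K$.

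If $|f|\le(s+|y|^2)^{-\beta/2}$ with $s>0$ and $0\le\beta<3$, then the explicit heat kernel gives
$$|\nabla e^{\sigma\Delta}f|\le C\sigma^{-1/2}(s+\sigma+|y|^2)^{-\beta/2}.$$
For $1<\beta\le2$, the function in brackets in $K_\tau U$ is bounded by $\|U\|_{B_\beta}\jp y^{-\beta}$. Hence
\begin{equation}\label{Ktau}
|K_\tau U(y)|\le C\|U\|_{B_\beta}\int_0^\infty\sigma^{-1/2}(\sigma+\jp y^2)^{-\beta/2}d\sigma\le C\|U\|_{B_\beta}\jp y^{1-\beta}.
\end{equation}
The integrand of $K_\tau U$ equals $s^{-3/2}(\nabla e^{\sigma\Delta/s}U)(y/\sqrt s)$ with $s=1+\tau\sigma$. For fixed $\sigma$ it is continuous in $\tau$, uniformly for bounded $y$ and $\|U\|_\infty\le1$. Dominated convergence for bounded $y$, and \eqref{Ktau} for large $y$, show that $K_\tau:B_{7/4}\to B_{1/2}$ is continuous in $\tau$ in the operator norm. In the same way,
$$|\cR F(y)|\le C\|F\|_{B_{9/4}}\int_0^\infty\sigma^{-7/8}(\sigma+\jp y^2)^{-9/8}d\sigma\le C\|F\|_{B_{9/4}}\jp y^{-2}.$$
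The image under $\cR$ of the unit ball is also equicontinuous. So $\cR$ is bounded from $B_{9/4}$ to $B_2$ and compact from $B_{9/4}$ to $B_{7/4}$.

Consider the quadratic map $G_\tau(U)=U+\cR(UK_\tau U)$ on the radial functions in $B_{7/4}$. Both $G_\tau$ and its derivative are continuous in $(\tau,U)$, and $G_0(Q)=0$. The operator $G_0'(Q)$ is a compact perturbation of the identity. An element of its kernel yields a self-similar solution of \eqref{lin} with $\tau=0$, that is, a fixed vector of $S$. By Lemma \ref{L:dich0} the kernel is trivial. The implicit function theorem now gives a curve $U_\tau$ of zeros, continuous in $B_{7/4}$. Then $W_\tau=K_\tau U_\tau$ is continuous in $B_{1/2}$, and $U_\tau=-\cR(U_\tau W_\tau)$ is continuous in $B_2$. Since $Q\ge c\jp y^{-2}$, we have $U_\tau>0$ for small $\tau$. By \eqref{Ktau}, $W_\tau$ is bounded in $B_1$.

It remains to estimate the derivatives. Let $|x_0|+\sqrt{-t_0}=1$. The functions $\bar u$ and $\bar w$ are uniformly bounded in the cylinder $|x-x_0|<1/2$, $t_0-1<t\le t_0$. Each equation of \eqref{uw} is a heat equation with a source in divergence form, the second one in the variable $t/\tau$. This change of variable only makes the cylinder longer. Interior estimates in the spaces $L^\infty_tC^\gamma_x$, applied to the two equations in turn, therefore bound all spatial derivatives at $(t_0,x_0)$ uniformly in $\tau$. By scaling, this is \eqref{decay}. It follows that $P_\tau\to P_0$ locally in $C^1$, and the uniform decay gives the convergence of \eqref{modes} in $X$.
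\end{proof}

\section{Uniform in $\tau$ exponential dichotomy}\label{s:dich}

\begin{Proposition}\label{P:dich}
There exist $L\ge2$ and $\tau_0>0$ such that
\begin{equation}\label{eighth}
\dist_X(S_\tau(L)z,\cE_\tau)\le\tfrac18\|z\|_X\qquad\text{for all }z\in X,\ 0\le\tau\le\tau_0 .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\|z\|_X\le1$. Fix $L$, and put $\ell=e^{-L/2}$ and $J=[-1,-\ell^2]$. Below, $o(1)$ denotes a quantity that tends to zero with $\tau$ for fixed $L$, uniformly in $z$.

Let $(\phi,\psi)$ solve \eqref{lin} about $P_\tau$, so that $\psi=h_\tau+\cK_\tau\phi$ with the initial time $-1$. Let $\phi^0$ solve the problem with $\tau=0$ about $P_0$, with the same $\phi_0$. By \eqref{Kbound} and Gronwall's inequality,
\begin{equation}\label{CL}
\|(\phi,\psi)(t)\|_X\le C(L),\qquad t\in J.
\end{equation}
The difference $\theta=\phi-\phi^0$ satisfies \eqref{duh} with zero data and with the flux $\theta\bar w_0+\bar u_0K\theta+e$, where
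$$e=\phi(\bar w_\tau-\bar w_0)+(\bar u_\tau-\bar u_0)\psi+\bar u_0\,(h_\tau+\cK_\tau\phi-K\phi).$$
Here the subscripts of $\bar u$ and $\bar w$ indicate the profile. By Proposition \ref{P:profile} and \eqref{Kconv}, we have $\|e(t)\|_Y\le o(1)(t+1)^{-1/16}$. Gronwall's inequality gives $\sup_J\|\theta\|_Y=o(1)$. Using \eqref{Kconv} again, we find that $\psi=K\phi^0+h_\tau+o(1)$ in $Z$ at the time $-\ell^2$. Hence
$$S_\tau(L)z=S_0(L)z+\big(0,\ \ell h_\tau(-\ell^2,\ell\,\cdot)\big)+o(1)\quad\text{in }X .$$

The middle term does not tend to zero uniformly in $z$. However, $\|h_\tau\|_Z\le1$, so after the rescaling its norm is at most $\ell^{5/8}$. By Lemma \ref{L:dich0}, $S_0(L)z$ is within $Ce^{-\eta_0L}$ of an element of $\cE_0$ of norm at most $C(L)$. By Proposition \ref{P:profile}, this element is within $o(1)$ of $\cE_\tau$. Altogether,
$$\dist_X(S_\tau(L)z,\cE_\tau)\le Ce^{-\eta_0L}+e^{-5L/16}+o(1),$$
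where $C$ does not depend on $L$. We choose first $L$ and then $\tau_0$.
\end{proof}

We can now complete the proof of Theorem \ref{T:lin}. Since $\cE_\tau$ is invariant, $S_\tau$ induces a semigroup on $X/\cE_\tau$. Its norm is uniformly bounded for $s\le L$ by \eqref{CL}, and is at most $1/8$ at $s=L$ by \eqref{eighth}. This gives \eqref{dich} with $\eta=(\log2)/L$. The generator on the quotient therefore has no spectrum in $\operatorname{Re}\lambda>-\eta$. In this half-plane the spectrum and the multiplicities are those of the restriction to $\cE_\tau$. The four eigenfunctions \eqref{modes} are linearly independent for small $\tau$, because they are for $\tau=0$. The theorem follows.

\section{Nonlinear stability}\label{s:nonlin}

From now on $L$ is fixed, and constants may depend on it. We iterate the rescaling, as in the renormalization approach of \cite{BK}.

\begin{Lemma}\label{L:step}
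There is $\eps_0>0$ with the following property for all $\tau\in[0,\tau_0]$. If $d(t_0;T,a)\le\eps\le\eps_0$, then the solution exists up to $t_1=T-e^{-L}(T-t_0)$, and $d(t;T,a)\le C\eps$ on $[t_0,t_1]$. Moreover, there are $T'$ and $a'$ such that
$$|T'-T|\le C\eps\,(T-t_1),\qquad |a'-a|\le C\eps\sqrt{T-t_1},\qquad d(t_1;T',a')\le\eps/2 .$$
\end{Lemma}

\begin{proof}
By the symmetries we may take $t_0=-1$, $T=0$, $a=0$. The difference $(\phi,\psi)=(u-\bar u,w-\bar w)$ has initial value $z$ with $\|z\|_X\le\eps$, and it solves \eqref{lin} with the additional flux $\phi\psi$. By \eqref{Kbound} and Gronwall's inequality, for small $\eps$ it exists on $[-1,t_1]$, it is $O(\eps)$ in $X$, and it differs by $O(\eps^2)$ from the solution of \eqref{lin}.

By \eqref{eighth}, the rescaled solution at time $t_1$ is therefore
$$P_\tau+\sum_{j=0}^3c_j\Xi^j+z',\qquad |c_j|\le C\eps,\qquad \|z'\|_X\le\eps/8+C\eps^2 .$$
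Let $c'=(c_1,c_2,c_3)$. Taylor's formula and \eqref{decay} give
$$P_\tau+\sum_{j=0}^3c_j\Xi^j=(\bar u,\bar w)(-1+c_0,\cdot+c')+O(\eps^2)\quad\text{in }X .$$
We set $T'=T-c_0(T-t_1)$ and $a'=a-c'\sqrt{T-t_1}$. Passing from $(T,a)$ to $(T',a')$ transforms $(\bar u,\bar w)(-1+c_0,\cdot+c')$ into $P_\tau$ and multiplies norms by $1+O(\eps)$. Thus $d(t_1;T',a')\le\eps/8+C\eps^2\le\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nonlin}]
Suppose that $d(t_0;T,a)\le\eps\le\eps_0$. Repeated use of Lemma \ref{L:step} gives $t_n$, $T^n$, $a^n$ with $d(t_n;T^n,a^n)\le2^{-n}\eps$. The scales $\ell_n^2=T^n-t_n$ satisfy $\ell_{n+1}^2=e^{-L}\ell_n^2(1+O(2^{-n}\eps))$. After decreasing $\eps_0$, we see that $\ell_n^2$ is comparable to $e^{-nL}\ell_0^2$. Hence $t_n$ and $T^n$ have a common limit $T^\infty$, the points $a^n$ have a limit $a^\infty$, and
\begin{equation}\label{Tn}
|T^n-T^\infty|\le C2^{-n}\eps\,\ell_n^2,\qquad |a^n-a^\infty|\le C2^{-n}\eps\,\ell_n .
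\end{equation}
For $t\in[t_n,t_{n+1}]$, the lemma, \eqref{Tn} and \eqref{decay} give
$$d(t;T^\infty,a^\infty)\le C2^{-n}\eps\le C\eps\,\big((T^\infty-t)/\ell_0^2\big)^\eta .$$
Since $U_\tau(0)>0$, the solution blows up at the time $T^\infty$. This proves (i). The center in the definition of $\cS$ is unique because $U_\tau$ vanishes at infinity, so we have also proved the rate in (ii).

By this rate and \eqref{decay}, outside any neighborhood of the center $a$ we have $|w|\le C(T-t)^{\eta-1/2}$ and $|u|\le C(T-t)^{-\gamma}$ with $\gamma=1$. Let $\zeta$ be smooth, equal to $0$ near $a$ and to $1$ outside a small ball. Then
$$(\partial_t-\Delta)(\zeta u)=-\nabla\cdot(\zeta uw+2u\nabla\zeta)+uw\cdot\nabla\zeta+u\Delta\zeta .$$
Duhamel's formula improves the exponent $\gamma$ to $\max\{\gamma-\eta/2,0\}$. After finitely many steps we reach $\gamma=0$, which proves (ii).

To prove (iii), take a point of $\cS$ with blow-up time $T$ and center $a$, and let $\eps\le\eps_0$. Choose $t_0\in(0,T)$ with $d(t_0;T,a)<\eps$. By Lemma \ref{L:cont} and the continuity of $P_\tau$, this inequality also holds for all nearby values of $\tau$ and of the data. They belong to $\cS$ by (i). By \eqref{Tn} with $n=0$, their blow-up times and centers are within $O(\eps)$ of $T$ and $a$.
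\end{proof}

\section{Uniform in $\tau$ energy bounds}\label{s:energy}

In the rest of the paper $N\ge3$ and the data are radial. In this section $0<\tau\le1$, and $(u,v)$ solves \eqref{PP} with data $(\mu u_0,v_0)$, where \eqref{data} holds and $1/2\le\mu\le2$. Constants may depend on $u_0$ and $v_0$, but not on $\tau$ or $\mu$. We put
$$f=\tau v_t=\nabla\cdot w+u,\qquad g=\frac{\nabla u-uw}{\sqrt u},\qquad D=\|g\|_2^2+\frac1\tau\|f\|_2^2 .$$
The free energy $\cF=\int(u\log u-uv+\frac12|w|^2)$ and the moment $I=\int\jp xu$ satisfy
\begin{equation}\label{energy}
\cF'=-D,\qquad |I'|\le\|u\|_1^{1/2}\|g\|_2\le\tfrac12D+C .
\end{equation}
These are the usual identities. To justify the first, note that $u$ and $w$ lie in every space $H^k$ for $t>0$, replace $u\log u$ by $(u+\eps)\log(u+\eps)-\eps\log\eps$, and let $\eps\to0$.

The idea of bounding $-\cF$ by a sublinear power of $D$ is due to Winkler \cite{W13}. We need a version in which no constant depends on $\tau$.

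\begin{Proposition}\label{P:energy}
For all $t_2,\delta>0$ there is a constant $C=C(t_2,\delta)$ such that, if $T_\tau(\mu u_0,w_0)>t_2+\delta$, then
$$\sup_{t\le t_2}I(t)+\int_0^{t_2}\Big(\|w\|_2^2+\frac1\tau\|f\|_2^2\Big)dt\le C .$$
\end{Proposition}

\begin{proof}
We first estimate $v$ and $w$ away from the origin. Averaging the heat kernel over spheres, we get for radial $u\ge0$
$$e^{\sigma\Delta}u+\sqrt\sigma\,|\nabla e^{\sigma\Delta}u|\le C\|u\|_1\,\sigma^{-1/2}(|x|+\sqrt\sigma)^{1-N}.$$
Interpolation with $\|\nabla e^{\sigma\Delta}u\|_1\le C\sigma^{-1/2}\|u\|_1$ gives
$$\|\nabla e^{\sigma\Delta}u\|_{L^2(|x|>R)}\le C\|u\|_1\,\sigma^{-3/4}(R+\sqrt\sigma)^{(1-N)/2}.$$
We integrate in $\sigma$ in \eqref{elim} and in the corresponding formula for $v$. Since the mass is conserved, we obtain
\begin{equation}\label{outer}
|v(t,x)|\le C(1+|x|^{2-N}),\qquad \|w(t)\|_{L^2(|x|>R)}\le CR^{1-N/2},\quad 0<R\le1 .
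\end{equation}
Let $E=1+\|w\|_2^2$ and $R=E^{-1/N}$. Using Hardy's inequality for $v$ in $|x|<R$, and \eqref{outer} in $R<|x|<2$, we find
\begin{equation}\label{interp}
\big\||x|w\big\|_{L^2(|x|<2)}+\|v\|_{L^2(|x|<2)}\le C\big(RE^{1/2}+R^{1-N/2}\big)\le CE^{1/2-1/N}.
\end{equation}

Let $\zeta$ be a smooth cutoff, equal to $1$ for $|x|\le1$ and supported in $|x|<2$, and let $\xi=\zeta x$. We multiply $\nabla u-uw=\sqrt u\,g$ by $\xi$, substitute $u=f-\nabla\cdot w$ in the term $uw$, and integrate by parts. Since $w$ is a gradient, the result is
$$\int\Big(\tfrac12|w|^2\,\nabla\cdot\xi-\sum_{i,j}w_iw_j\,\partial_i\xi_j\Big)=\int u\,\nabla\cdot\xi+\int\sqrt u\,g\cdot\xi+\int f\,\xi\cdot w .$$
For $|x|\le1$ the integrand on the left is $(N/2-1)|w|^2$. The region $|x|>1$ is controlled by \eqref{outer}. As $\|f\|_2^2+\|g\|_2^2\le D$, inequality \eqref{interp} gives $E\le C(1+D)^{1/2}E^{1/2-1/N}$, that is,
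\begin{equation}\label{ED}
E\le C(1+D)^\theta,\qquad \theta=\frac N{N+2}<1 .
\end{equation}
By \eqref{outer}, \eqref{interp} and \eqref{ED} we also have
$$\int uv\le C+\int\zeta\,(f-\nabla\cdot w)\,v\le C\big(E+D^{1/2}E^{1/2-1/N}\big)\le C(1+D)^\theta .$$

Now let $H=-\cF-I$. Since $-u\log u-\jp xu\le e^{-\jp x}$, we have $H\le C(1+D)^\theta$. Together with \eqref{energy} this gives
$$H'\ge\tfrac12D-C\ge c\,(\max\{H,0\})^{1/\theta}-C .$$
The function $H$ stays finite on $[t_2,t_2+\delta]$ and $1/\theta>1$, so $H(t_2)\le C(\delta)$. Also $H(0)\ge-C$ by \eqref{data}. Hence $\int_0^{t_2}D\,dt\le C(t_2,\delta)$, and the proposition follows from \eqref{energy} and \eqref{ED}.
\end{proof}

\section{Radial solutions}\label{s:radial}

\subsection{Goals and strategy}
For a radial density we use the mass function $M(t,r)=\int_0^ru(t,s)s^{N-1}ds$ of \cite{JL}, and we write $M_\infty=\int_0^\infty u_0s^{N-1}ds$. Equation \eqref{PE} becomes
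\begin{equation}\label{Meq}
M_t=M_{rr}-\frac{N-1}rM_r+r^{1-N}MM_r,\qquad r>0 .
\end{equation}
This equation may still make sense after the density has blown up at the origin.

\begin{Definition}\label{D:cont}\rm
Let $0<t_2\le\infty$. A \emph{finite energy continuation} of $u_0$ on $[0,t_2)$ is a smooth solution $M\ge0$ of \eqref{Meq} in $(0,t_2)\times(0,\infty)$, nondecreasing in $r$, with the following properties. For small $t$ it is the mass function of the solution of \eqref{PE} with data $u_0$. For every $t_1<t_2$, we have $M(t,r)\to M_\infty$ as $r\to\infty$, uniformly for $t\le t_1$, and
\begin{equation}\label{fin}
\int_0^{t_1}\!\!\int_0^1M^2r^{1-N}\,dr\,dt<\infty .
\end{equation}
\end{Definition}

The solution of \eqref{PE} itself gives such a continuation on $[0,T_0(u_0))$. Condition \eqref{fin} excludes a point mass at the origin. The proof of Theorem \ref{T:rad} has three parts.
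\begin{itemize}
\item If the solutions of \eqref{PP} outlive $t_2$ along a sequence $\tau_n\to0$, then they converge to a finite energy continuation on $[0,t_2)$.
\item If $u_0$ has such a continuation, then the solution of \eqref{PE} with data $\mu u_0$ is regular on $[0,t_2)$ for every $\mu<1$.
\item Below the threshold, the solution of \eqref{PE} eventually enters a set of small data for which \eqref{PP} is globally solvable.
\end{itemize}

\subsection{The limit beyond the blow-up time}

\begin{Lemma}\label{L:limit}
Let $\tau_n\to0^+$ and $\mu_n\to1$. If $T_{\tau_n}(\mu_nu_0,w_0)>t_2+\delta$ for some finite $t_2,\delta>0$ and all $n$, then $u_0$ has a finite energy continuation on $[0,t_2)$.
\end{Lemma}

\begin{proof}
Let $M_n$ be the mass functions, and let $e_n=\int_0^rf_ns^{N-1}ds$. Then $r^{N-1}\partial_rv_n=e_n-M_n$, so
$$\partial_tM_n=\partial_r^2M_n-\frac{N-1}r\,\partial_rM_n+\tfrac12r^{1-N}\partial_r(M_n^2)-r^{1-N}e_n\,\partial_rM_n .$$
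We have $|e_n|\le Cr^{N/2}\|f_n\|_2$, and $\partial_rM_n$ is bounded in $L^1(dr)$. By Proposition \ref{P:energy}, the last term is $O(\sqrt{\tau_n})$ in $L^2(0,t_2;L^1_{\rm loc}(0,\infty))$.

The functions $M_n$ are thus bounded, monotone in $r$, and equicontinuous in $t$ as distributions in $r$. A subsequence converges in $C([0,t_2];L^1_{\rm loc})$ to a bounded distributional solution $M$ of \eqref{Meq}, with the nonlinear term written as $\frac12r^{1-N}(M^2)_r$. By parabolic regularity $M$ is smooth for $t,r>0$.

Lemma \ref{L:cont} identifies $M$ for $t<T_0(u_0)$. The bound on $I$ gives $M_\infty-C/r\le M\le M_\infty$. Finally, $\int_0^\infty(M_n-e_n)^2r^{1-N}dr$ is a constant multiple of $\|w_n\|_2^2$, so \eqref{fin} follows from Proposition \ref{P:energy} and Fatou's lemma.
\end{proof}

\subsection{Regularity below a continuation}
For the semilinear heat equation, continuation past the blow-up time was studied in \cite{BC}, and regular supersolutions were obtained in \cite{BCMR} as concave functions of a weak solution. We adapt the latter device to \eqref{Meq}. The first step of the proof is a Gaussian moment argument of the kind used in \cite{BZ}.

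\begin{Proposition}\label{P:reg}
Suppose that $u_0$ has a finite energy continuation $M$ on $[0,t_2)$, and let $0<\mu<1$. Then $T_0(\mu u_0)\ge t_2$. If $t_2=\infty$, then the solution $u^\mu$ of \eqref{PE} with data $\mu u_0$ tends to zero in $L^\infty$ as $t\to\infty$.
\end{Proposition}

\begin{proof}
We put $m=r^{-N}M$ and $u=r^{1-N}M_r=Nm+rm_r\ge0$. Equation \eqref{Meq} is equivalent to
$$\mathcal N[m]:=m_t-m_{rr}-\frac{N+1}rm_r-m\,(Nm+rm_r)=0 .$$

\emph{Step 1.} There is a constant $A=A(N)$ such that
\begin{equation}\label{morrey}
r^2m(t,r)\le A\qquad\text{whenever }t+r^2<t_2 .
\end{equation}
Since \eqref{Meq} is invariant under $M\mapsto\ell^{2-N}M(\ell^2t,\ell r)$, it is enough to treat $r=1$. Let $y(t)=\int_0^\infty Mre^{-r^2/4}dr$. We test \eqref{Meq} with $re^{-r^2/4}$, cut off near the origin at the scale $\eps$. The terms produced by the cutoff are bounded by $C\int_\eps^{2\eps}(M/r+M^2r^{1-N})\,dr$. By \eqref{fin}, they tend to zero in $L^1_{\rm loc}(dt)$. We obtain
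$$y'=\int_0^\infty M\Big(\frac{r^2}4-\frac{N+2}2\Big)re^{-r^2/4}dr+\frac12\int_0^\infty M^2\Big(N-2+\frac{r^2}2\Big)r^{1-N}e^{-r^2/4}dr .$$
By the Cauchy-Schwarz inequality, $y'\ge c(N)y^2-\frac{N+2}2y$. Since $y$ stays finite on $[t,t+1]$, the value $y(t)$ is bounded by a constant depending only on $N$. As $M$ is monotone, $y(t)\ge cM(t,1)$. This proves \eqref{morrey}.

\emph{Step 2.} Fix $t_1\in(0,t_2)$, or take $t_1=\infty$ if $t_2=\infty$. Fix $t_0\in(0,t_1)$ so small that $m$ is bounded for $t\le t_0$. We claim that there are $r_0>0$ and $c_1\in(0,1]$ such that, for $t_0\le t<t_1$ and $r\le r_0$, inequality \eqref{morrey} holds and
\begin{equation}\label{alt}
r^2m\le\tfrac12\qquad\text{or}\qquad u\ge c_1m .
\end{equation}
Otherwise there are points $(t_n,r_n)$ with $r_n\to0$, at which $r^2m>1/2$ and $u/m\to0$. On each compact subset of $\R\times(0,\infty)$, the solutions $r_n^{2-N}M(t_n+r_n^2t,r_nr)$ are defined and bounded by $Ar^{N-2}$ for large $n$. A subsequence converges smoothly to a solution $\hat M$ of \eqref{Meq} with
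$$0\le\hat M\le Ar^{N-2},\qquad \hat M_r\ge0,\qquad \hat M(0,1)\ge\tfrac12,\qquad \hat M_r(0,1)=0 .$$
The function $\hat M_r$ solves a linear parabolic equation with locally bounded coefficients. By the strong maximum principle, $\hat M(0,\cdot)$ is constant. This constant is at least $1/2$, which contradicts the bound $Ar^{N-2}$ as $r\to0$.

\emph{Step 3.} We construct a supersolution. Since $m\le M_\infty r^{-N}$, we can choose $\kappa$ so large that $m\ge\kappa$ implies $t\ge t_0$ and $r\le r_0$. Let
$$\gamma=\frac{(1-\mu)c_1}{2N},\qquad p=\mu\kappa^\gamma m^{1-\gamma},\qquad \tilde m=\min\{\mu m,\,p\}.$$
First, $\mathcal N[\mu m]=\mu(1-\mu)mu\ge0$. Next, consider the set $m\ge\kappa$, on which $\tilde m=p\le\mu m$. With $\rho=u/m$ we have $rm_r/m=\rho-N$, and
\begin{align*}
\frac{\mathcal N[p]}{pm}&=(1-\gamma)\rho+\gamma(1-\gamma)\frac{(N-\rho)^2}{r^2m}-\frac pm\big((1-\gamma)\rho+\gamma N\big)\\
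&\ge\frac{1-\mu}2\,\rho+\frac\gamma2\,\frac{(N-\rho)^2}{r^2m}-\gamma N .
\end{align*}
If $\rho\ge c_1$, the first term is at least $\gamma N$. If $\rho<c_1$, then by \eqref{alt} the second term is at least $\gamma(N-1)^2\ge\gamma N$. So $\mathcal N[p]\ge0$ on this set.

\emph{Step 4.} Let $M^\mu$ be the mass function of $u^\mu$. We consider $q=M^\mu-r^N\tilde m$ on $[0,t']\times(0,\infty)$, where $t'<\min\{t_1,T_0(\mu u_0)\}$. It vanishes at $t=0$, and its upper limits as $r\to0$ and as $r\to\infty$ are nonpositive, uniformly in $t$.

Suppose that $q$ is positive somewhere. For $\Lambda>\sup_{t\le t'}\|u^\mu\|_\infty$, the function $e^{-\Lambda t}q$ then has a positive maximum at a point with $t,r>0$. This point remains a local maximum if we replace $\tilde m$ by the smooth function that coincides with it there, namely $\mu m$ if $m<\kappa$ and $p$ otherwise. By Step 3, at this point
$$q_t\le q_{rr}+\Big(r\tilde m-\frac{N-1}r\Big)q_r+u^\mu q,$$
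which is impossible. Hence $q\le0$. Using \eqref{morrey} for $r\le r_0$ and $M\le M_\infty$ for $r\ge r_0$, we conclude that
\begin{equation}\label{drift}
|Ku^\mu|=r^{1-N}M^\mu\le b(r):=Cr^{2\gamma-1}(1+r)^{2-N-2\gamma}\qquad\text{for }t<\min\{t_1,T_0(\mu u_0)\}.
\end{equation}
It follows that $\|\nabla\cdot e^{\sigma\Delta}(u^\mu Ku^\mu)\|_\infty\le C\sigma^{\gamma-1}\|u^\mu\|_\infty$. By \eqref{duh} and Gronwall's inequality, $u^\mu$ cannot blow up before $t_1$. Since $t_1$ was arbitrary, $T_0(\mu u_0)\ge t_2$.

\emph{Step 5.} Let $t_2=\infty$, so that \eqref{drift} holds for all $t$. The potential $\Pi(x)=\int_0^{|x|}b(r)\,dr$ is bounded. Let $\omega$ solve $\omega_t=\nabla\cdot(\nabla\omega+\omega\nabla\Pi)$ with data $\mu u_0$. This equation conserves mass, and $k=e^\Pi\omega$ satisfies $e^{-\Pi}k_t=\nabla\cdot(e^{-\Pi}\nabla k)$. The weight $e^{-\Pi}$ lies between two positive constants, so Nash's estimate \cite{Nash} gives $\|\omega(t)\|_\infty\le Ct^{-N/2}$.

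The mass function of $\omega$ solves $M_t=M_{rr}+(b-\frac{N-1}r)M_r$, and $M^\mu$ is a subsolution of this equation by \eqref{drift}. The comparison argument of Step 4 gives $M^\mu\le C\min\{1,r^Nt^{-N/2}\}$. Therefore $\|Ku^\mu(t)\|_\infty\to0$. Given $s>0$, for large $t$ the drift $Ku^\mu$ is bounded by $s^{-1/2}$ on $[t,t+s]$. The Gaussian bound for equations with bounded drift \cite{Ar}, after rescaling, gives $\|u^\mu(t+s)\|_\infty\le C(N)s^{-N/2}\|u_0\|_1$. Since $s$ is arbitrary, $\|u^\mu(t)\|_\infty\to0$.
\end{proof}

\subsection{The threshold and the blow-up time}
Small data results that are uniform in $\tau$ are known, see \cite{BB,LR}. We include the short proof of the version that we use.

\begin{Lemma}\label{L:small}
There is $\eps_1>0$ with the following property for all $\tau\in[0,1]$. If $(u_0,w_0)\in X$, $0\le u_0\in L^1$, and $\|u_0\|_{N/2}+\sqrt\tau\,\|w_0\|_N\le\eps_1$, then $T_\tau(u_0,w_0)=\infty$.
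\end{Lemma}

\begin{proof}
Let $\Gamma(t)=\sup_{s\le t}(\|u(s)\|_{N/2}+s\|u(s)\|_\infty)$. The integrand in \eqref{elim} is bounded by $C\Gamma\sigma^{-1/2}/t$ for $\sigma\le t/2$, and by $C\Gamma\sigma^{-3/2}$ for all $\sigma$. Also $\|h_\tau(t)\|_\infty\le C(\tau/t)^{1/2}\|w_0\|_N$. Hence $\|w(t)\|_\infty\le C(\Gamma(t)+\eps_1)t^{-1/2}$.

We insert this in \eqref{duh}. To estimate $\|u(t)\|_\infty$, we use the $L^{N/2}$ norm of the flux for $s<t/2$ and its $L^\infty$ norm for $s>t/2$. The result is $\Gamma\le C\eps_1+C(\Gamma+\eps_1)\Gamma$. Since $\Gamma$ is continuous and $\Gamma(0)\le\eps_1$, it stays bounded if $\eps_1$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rad}]
A regular solution of \eqref{PE} is a finite energy continuation of its data. So Proposition \ref{P:reg} shows that $T_0(\mu u_0)$ is nonincreasing in $\mu$. Lemma \ref{L:small} gives $\mu_*>0$, and \eqref{morrey} at $t=0$ gives $\mu_*<\infty$.

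We first prove (ii). Let $T^-(u_0)=\lim_{\mu\uparrow1}T_0(\mu u_0)$. By Lemma \ref{L:cont}, the lower limit in \eqref{limits} is at least $T_0(u_0)$. If the upper limit exceeds $t_2$, then Lemma \ref{L:limit} and Proposition \ref{P:reg} give $T^-(u_0)\ge t_2$. So the upper limit is at most $T^-(u_0)$. Applying these two bounds to $\mu u_0$, we have for every $\mu>0$
\begin{equation}\label{sandwich}
T_0(\mu u_0)\le\liminf_{\tau\to0^+}T_\tau(\mu u_0,w_0)\le\limsup_{\tau\to0^+}T_\tau(\mu u_0,w_0)\le T^-(\mu u_0).
\end{equation}
For $\mu>1$ the right hand side is at most $T_0(u_0)$. For $\mu<1$ the left hand side is at least $T^-(u_0)$. Letting $\mu$ tend to $1$ from either side, we obtain both equalities in \eqref{limits}.

Statement (iii) follows from \eqref{sandwich}, because a monotone function has at most countably many discontinuities.

It remains to prove (i). If $\mu>\mu_*$, then $T^-(\mu u_0)<\infty$, and \eqref{sandwich} gives blow-up for all small $\tau$. If $\mu<\mu_*$, we apply Proposition \ref{P:reg} to the global solution with data $\mu'u_0$, where $\mu<\mu'<\mu_*$. Since the mass is conserved, there is $t_1>0$ with $\|u^\mu(t_1)\|_{N/2}<\eps_1/2$. By Lemma \ref{L:cont} and interpolation with the mass, the solution of \eqref{PP} satisfies the same inequality for small $\tau$, and it is bounded in $L^1\cap L^\infty$ on $[0,t_1]$ uniformly in $\tau$. Since
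$$\|\nabla e^{\sigma\Delta}\|_{L^1\cap L^\infty\to L^N}\le C\min\{\sigma^{-1/2},\sigma^{-N/2}\},$$
formula \eqref{elim} bounds $\|w(t_1)\|_N$ uniformly in $\tau$. For small $\tau$, Lemma \ref{L:small} therefore applies from the time $t_1$, and the solution is global.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} F. Alvarez Borges, K. Carrapatoso, S. Mischler, On the self-similar stability of the parabolic-parabolic Keller-Segel equation, arXiv:2311.00095.

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968).

\bibitem{BC} P. Baras, L. Cohen, Complete blow-up after $T_{\max}$ for the solution of a semilinear heat equation, J. Funct. Anal. 71 (1987).

\bibitem{BBB} P. Biler, A. Boritchev, L. Brandolese, Large global solutions of the parabolic-parabolic Keller-Segel system in higher dimensions, arXiv:2203.09130.

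\bibitem{BB} P. Biler, L. Brandolese, On the parabolic-elliptic limit of the doubly parabolic Keller-Segel system modelling chemotaxis, Studia Math. 193 (2009).

\bibitem{BZ} P. Biler, J. Zienkiewicz, Blowing up radial solutions in the minimal Keller-Segel model of chemotaxis, J. Evol. Equ. 19 (2019).

\bibitem{BCKSV} M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel, S. C. Venkataramani, Diffusion, attraction and collapse, Nonlinearity 12 (1999).

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations 1 (1996).

\bibitem{BK} J. Bricmont, A. Kupiainen, Universality in blow-up for nonlinear heat equations, Nonlinearity 7 (1994).

\bibitem{CM} K. Carrapatoso, S. Mischler, Uniqueness and long time asymptotics for the parabolic-parabolic Keller-Segel equation, arXiv:1406.6006.

\bibitem{CZ} C. Collot, K. Zhang, On the stability of Type I self-similar blowups for the Keller-Segel system in three dimensions and higher, arXiv:2406.11358.

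\bibitem{EN} K.-J. Engel, R. Nagel, One-Parameter Semigroups for Linear Evolution Equations, Springer, 2000.

\bibitem{GLLM} A. Ghazaryan, S. Lafortune, Y. Latushkin, V. Manukian, Stability of fronts in the diffusive Rosenzweig-MacArthur model, arXiv:2401.15260.

\bibitem{GS} I. Glogi\'c, B. Sch\"orkhuber, Stable singularity formation for the Keller-Segel system in three dimensions, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{HV} M. A. Herrero, J. J. L. Vel\'azquez, A blow-up mechanism for a chemotaxis model, Ann. Scuola Norm. Sup. Pisa 24 (1997).

\bibitem{JL} W. J\"ager, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, Trans. Amer. Math. Soc. 329 (1992).

\bibitem{KS} E. F. Keller, L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970).

\bibitem{KO} M. Kurokiba, T. Ogawa, Singular limit problem for the Keller-Segel system and drift-diffusion system in scaling critical spaces, J. Evol. Equ. 20 (2020).

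\bibitem{LR} P. G. Lemari\'e-Rieusset, Small data in an optimal Banach space for the parabolic-parabolic and parabolic-elliptic Keller-Segel equations in the whole space, Adv. Differential Equations 18 (2013).

\bibitem{LSZ} T. Li, Y. Sun, K. Zhang, Nonradial stability of an infinite family of self-similar blow-up profiles for the three-dimensional Keller-Segel equation, arXiv:2609.06479.

\bibitem{LZ} Z. Li, T. Zhou, Nonradial stability of self-similar blowup to Keller-Segel equation in three dimensions, arXiv:2501.07073.

\bibitem{LinZ} K. Lin, W. Zhang, Finite-time blow-up criterion for the fully parabolic Keller-Segel system in higher dimension, arXiv:2612.01090.

\bibitem{Na} T. Nagai, Blow-up of radially symmetric solutions to a chemotaxis system, Adv. Math. Sci. Appl. 5 (1995).

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958).

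\bibitem{Ra} A. Raczy\'nski, Stability property of the two-dimensional Keller-Segel model, Asymptot. Anal. 61 (2009).

\bibitem{Sch} R. Schweyer, Stable blow-up dynamic for the parabolic-parabolic Patlak-Keller-Segel model, arXiv:1403.4975.

\bibitem{WWX} Y. Wang, M. Winkler, Z. Xiang, The fast signal diffusion limit in Keller-Segel(-fluid) systems, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{W13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system, J. Math. Pures Appl. 100 (2013).

\bibitem{W20} M. Winkler, Single-point blow-up in the Cauchy problem for the higher-dimensional Keller-Segel system, Nonlinearity 33 (2020).

\end{thebibliography}

\end{document}
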